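# Finite satisfiability of local Presburger logic by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Benedikt, Lu, and Tan that finite satisfiability of $\mathsf{GP}^2$, the guarded two-variable logic with local Presburger quantifiers, is in $\mathsf{EXP}$. The original proof represents the Kleene star of a set of integer solutions by automata and flows. We replace this with two applications of the pigeonhole principle, which show that every solution lies above an average of small ones. The only result used without proof is that linear programming is in polynomial time.

## 1 Introduction

This paper is about deciding whether a sentence of $\mathsf{GP}^2$ has a finite model. The logic can impose linear constraints on the numbers of neighbors of an element, such as "$x$ has twice as many red successors as blue predecessors". Benedikt, Lu, and Tan [6] settled the complexity by proving an $\mathsf{EXP}$ upper bound. We give a simpler proof of that bound, with coefficients in binary and with modulus constraints allowed.

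The usual approach describes an element by its *behavior*, the vector that counts its incident edges of each type. One introduces a variable for the number of elements with each behavior, and writes equations saying that the edges can be matched up. The obstacle is that there are too many behaviors. There may be infinitely many, and even the minimal ones can be doubly exponential in number. The proof in [6] overcomes this by describing exactly which vectors are sums of behaviors, that is, by computing a Kleene star.

Our observation is that an exact description is unnecessary. Models can be copied, so we may replace an element by a fractional mixture of elements and clear denominators afterwards. For example, the equation $f_1+\dots+f_N=N$ has $\binom{2N-1}{N}$ solutions in $\mathbb N$, and none is a sum of others. Yet each is a weighted average of the $N$ solutions that have a single non-zero entry.

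Section 2 proves a general form of this fact. Section 3 defines the logic, and Section 4 derives the upper bound. The results of [6] on spectra are separate and are not treated here.

## 2 Preliminaries

**Basic notions.** Structures are finite and non-empty. Vocabularies consist of unary and binary predicates. Vectors are compared entrywise, and the *support* of a vector is the set of its non-zero positions. An *average* is a convex combination with rational weights. "Exponential" means at most $2^{p(n)}$ for a polynomial $p$ in the input length $n$.

We use one external result: whether a system of linear equations and inequalities with integer coefficients has a rational solution can be decided in time polynomial in its binary length [13].

**Linear algebra and averaging.** Fix $A\in\mathbb Z^{d\times N}$ and $c\in\mathbb Z^d$ with entries of absolute value at most $K$. In this section a *solution* is a vector $f\in\mathbb N^N$ with $Af=c$. Let

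$$B=\{-K(N+1),\dots,K(N+1)\}^d,\qquad L=|B|=(2K(N+1)+1)^d .$$

**Definition 1 (Small vector).** A vector in $\mathbb N^N$ is *small* if all its entries are less than $L$ and at most $\log_2L$ of them are non-zero.

A small vector is a sum of $\lfloor\log_2L\rfloor$ unit vectors, each multiplied by a natural number less than $L$. Hence there are at most $(NL)^{\log_2L}$ small vectors.

**Lemma 2 (Averaging).** *Every solution $f$ is the sum of an average of small solutions and a rational vector $r\ge0$ with $Ar=0$.*

*Proof.* It suffices to find an average of small solutions that is $\le f$, since the difference $r$ then satisfies $Ar=c-c=0$. We use induction on the size of the support of $f$. Passing to a solution below $f$ does not enlarge the support, so we may assume that $f$ is a minimal solution. Then

$$\text{no integer vector } h\ne0 \text{ with } 0\le h\le f \text{ satisfies } Ah=0. \tag{$*$}$$

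If $f=0$, it is small. Otherwise let $M\ge1$ be its largest entry.

**The entries are bounded.** For $j=0,\dots,M$, let $u_j=\lfloor jf/M\rfloor$, rounding each entry. Then $0=u_0\le u_1\le\dots\le u_M=f$. These vectors are distinct, because $u_j$ has entry $j$ where $f$ has entry $M$. By $(*)$, applied to their differences, the images $Au_j$ are distinct too. All the images lie in $B$, since

$$Au_j=(j/M)\,c-A\,(jf/M-u_j)$$

and the entries of $jf/M-u_j$ lie in $[0,1)$. Hence $M+1\le L$.

**A large support can be split.** If $f$ is small, we are done. Otherwise its support has more than $\log_2L$ positions, so more than $L$ vectors in $\{0,1\}^N$ lie below $f$. Their images under $A$ lie in $B$, so two of them have the same image. Their difference $h\neq 0$ has entries in $\{-1,0,1\}$, vanishes outside the support of $f$, and satisfies $Ah=0$. By $(*)$, applied to $h$ and $-h$, both $1$ and $-1$ occur in $h$.

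Let $a=\min\{f_i: h_i=-1\}$ and $b=\min\{f_i:h_i=1\}$. Both are positive. The vectors $f+ah$ and $f-bh$ are solutions with smaller support than $f$, and

$$f=\frac{b}{a+b}\,(f+ah)+\frac{a}{a+b}\,(f-bh).$$

By induction each of them lies above an average of small solutions. Therefore so does $f$. ∎

**Types.** We follow the terminology of [6]. A *1-type* assigns truth values to the atoms $U(x)$ and $R(x,x)$. A *2-type* assigns truth values to the atoms $R(x,y)$ and $R(y,x)$, and describes an ordered pair of distinct elements. It is *silent* if all these atoms are false, and *audible* otherwise. The *dual* $\tilde\eta$ of a 2-type $\eta$ is obtained by exchanging $x$ and $y$.

**Definition 3 (Edge type and degree).** An *edge type* is a triple $e=(\pi,\eta,\pi')$, where $\pi,\pi'$ are 1-types and $\eta$ is an audible 2-type. Its dual is $\tilde e=(\pi',\tilde\eta,\pi)$. A pair $(v,u)$ of distinct elements has edge type $e$ if it has 2-type $\eta$ and $v,u$ have 1-types $\pi,\pi'$.

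Let $E_\pi$ be the set of edge types with first component $\pi$. For an element $v$ of 1-type $\pi$ and $e\in E_\pi$, let $\deg_v(e)$ be the number of $u$ such that $(v,u)$ has edge type $e$.

## 3 The logic and prior complexity bounds

Formulas of $\mathsf{GP}^2$ use the variables $x$ and $y$. They are built from atoms, including equalities, by Boolean connectives and the following two rules. Both rules may also be used with $x$ and $y$ exchanged.

- **(Presburger quantifier)** Suppose each $\beta_t$ has the *guarded* form $R(x,y)\wedge\psi$ or $R(y,x)\wedge\psi$, where $\psi$ is a formula. Then
$$P(x):=\ \sum_t\lambda_t\cdot\#_y[\beta_t(x,y)]\ \circledast\ \delta$$
is a formula. Here $\#_y[\beta_t]$ counts the elements $y$ satisfying $\beta_t$, the integers $\lambda_t,\delta$ are written in binary, and $\circledast\in\{=,\ne,\le,\ge,<,>\}$.
- **(Unary quantifier)** If $\psi$ has no free variable other than $x$, then $\exists x\,\psi$ is a formula.

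Ordinary guarded quantifiers are special cases of the first rule, and $\forall x$ abbreviates $\neg\exists x\neg$. Appendix B adds modulus constraints.

Finite satisfiability is $\mathsf{EXP}$-hard already for the guarded two-variable fragment [11]. For $\mathsf{GP}^2$ it was first shown to be in $\mathsf{3NEXP}$ [4], and then in $\mathsf{EXP}$ [6]. Satisfiability over arbitrary, possibly infinite, structures is also $\mathsf{EXP}$-complete [3, 14].

## 4 Finite satisfiability of $\mathsf{GP}^2$ is in $\mathsf{EXP}$

This section gives the new proof of the following result.

**Theorem 4 (Benedikt, Lu, and Tan [6]).** *Whether a $\mathsf{GP}^2$ sentence has a finite model can be decided in deterministic exponential time.*

**Normal form and behaviors.** By a routine renaming, given in Appendix A, it suffices to treat sentences in the *normal form*

$$\varphi:=\ \forall x\,\gamma(x)\ \wedge\ \bigwedge_{i=1}^d\forall x\,\big(U_i(x)\leftrightarrow P_i(x)\big)\ \wedge\ \bigwedge_j\exists x\,\theta_j(x).$$

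Here $P_i(x)$ is $\sum_t\lambda_{i,t}\cdot\#_y[\beta_{i,t}(x,y)]\ge\delta_i$, and the formulas $\gamma$, $\theta_j$, $\beta_{i,t}$ are quantifier-free. Fix such a $\varphi$, and take all types over its vocabulary.

For a 1-type $\pi$, let $\ell_i(\pi)$ be the sum of those $\lambda_{i,t}$ for which $\pi$ makes $\beta_{i,t}(x,x)$ true. For an edge type $e$, let $w_i(e)$ be the sum of those $\lambda_{i,t}$ for which $\beta_{i,t}$ holds of pairs of type $e$. Silent pairs satisfy no $\beta_{i,t}$, because of the guards. So at an element $v$ of 1-type $\pi$, the left side of $P_i$ has the value $\ell_i(\pi)+\sum_{e\in E_\pi}w_i(e)\deg_v(e)$.

**Definition 5 (Characteristic system and behavior).** The *characteristic system* of a 1-type $\pi$ has unknowns $f(e)$ for $e\in E_\pi$, and slack unknowns $f(1),\dots,f(d)$. For $1\le i\le d$ it has the equation

$$\ell_i(\pi)+\sum_{e\in E_\pi}w_i(e)f(e)=\begin{cases}\delta_i+f(i)&\text{if $U_i(x)$ is true in }\pi,\\ \delta_i-1-f(i)&\text{otherwise.}\end{cases}$$

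We write this system as $A_\pi f=c_\pi$. Its solutions in $\mathbb N$ are the *behaviors* of $\pi$. The set of small behaviors, in the sense of Definition 1, is denoted by $S_\pi$.

The next statement is immediate from the definition.

**Proposition 6.** *An element $v$ of 1-type $\pi$ satisfies all the formulas $U_i(x)\leftrightarrow P_i(x)$ if and only if some behavior of $\pi$ agrees with $\deg_v$ on $E_\pi$.*

The characteristic system has polynomially many equations. Its number $N$ of unknowns and its largest absolute coefficient $K$ are at most exponential in $|\varphi|$. Thus $\log_2L$ is polynomial and $(NL)^{\log_2L}$ is exponential. So we can compute $S_\pi$ in exponential time by testing every small vector.

**The main construction.** We use one variable for each small behavior, and one remainder vector for each 1-type.

**Definition 7 (The system $Q_T$).** Let $T$ be a set of 1-types satisfying $\gamma$. The system $Q_T$ has the following non-negative rational variables for each $\pi\in T$: a variable $z_{\pi,f}$ for each $f\in S_\pi$, and a vector $r_\pi$ indexed like the behaviors of $\pi$. We abbreviate

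$$n_\pi=\sum_{f\in S_\pi}z_{\pi,f},\qquad g_\pi=r_\pi+\sum_{f\in S_\pi}z_{\pi,f}\,f ,$$

and put $g_\pi=0$ for $\pi\notin T$. The constraints are:

- **(Remainder)** $A_\pi r_\pi=0$ for every $\pi\in T$.
- **(Matching)** $g_\pi(e)=g_{\pi'}(\tilde e)$ for every edge type $e=(\pi,\eta,\pi')$.

The system is linear and homogeneous, so its solutions are closed under addition and positive rational scaling. It can be written down in exponential time.

**Lemma 8 (From models to solutions).** *If a finite model of $\varphi$ realizes only 1-types in $T$, then $Q_T$ has a solution in which each $n_\pi$ is the number of elements of 1-type $\pi$.*

*Proof.* For each element $v$, say of 1-type $\pi$, Proposition 6 gives a behavior $f_v$ that agrees with $\deg_v$. By Lemma 2,

$$f_v=r_v+\sum_{f\in S_\pi}\alpha_{v,f}\,f,$$

where $r_v\ge0$, $A_\pi r_v=0$, and the weights $\alpha_{v,f}\ge0$ sum to $1$. Set $z_{\pi,f}=\sum_v\alpha_{v,f}$ and $r_\pi=\sum_vr_v$, summing over the elements of 1-type $\pi$.

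Then Remainder holds, $n_\pi$ has the required value, and $g_\pi=\sum_vf_v$. So $g_\pi(e)$ is the number of ordered pairs of edge type $e$. Reversing the pairs gives Matching. ∎

**Lemma 9 (From solutions to models).** *Suppose that $T\ne\emptyset$ and that $Q_T$ has a solution with $n_\pi>0$ for every $\pi\in T$. Then some finite structure realizes exactly the 1-types in $T$ and satisfies the universal conjuncts of $\varphi$.*

*Proof.* Scale the solution so that all its variables are even integers.

**Vertices.** Form a set $V$ containing $z_{\pi,f}$ vertices with 1-type $\pi$ and behavior $f$, for each $\pi\in T$ and $f\in S_\pi$. For each $\pi\in T$, choose one vertex of 1-type $\pi$, which exists since $n_\pi>0$, and add $r_\pi$ to its behavior. By Remainder the result is again a behavior. The behaviors of the vertices of 1-type $\pi$ now sum to $g_\pi$.

**Half-edges.** Give a vertex with 1-type $\pi$ and behavior $f$ exactly $f(e)$ half-edges of type $e$, for each $e\in E_\pi$. By Matching, there are as many half-edges of type $e$ as of type $\tilde e$. This number is even, which covers the case $e=\tilde e$. We can therefore name the half-edges $\pm1,\dots,\pm k$ so that $h$ and $-h$ always have dual types. Let $v_h$ be the vertex that owns $h$.

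**The structure.** The universe is $V\times\mathbb Z_{2k+1}$, and $(v,a)$ has the 1-type of $v$. For each half-edge $h$, of type $(\pi,\eta,\pi')$, and each $a\in\mathbb Z_{2k+1}$, give the 2-type $\eta$ to the ordered pair

$$\big((v_h,\,a),\ (v_{-h},\,a+h)\big).$$

All other pairs of distinct elements are silent.

This is well defined. The numbers $\pm1,\dots,\pm k$ are distinct and non-zero modulo $2k+1$, so the displayed pair consists of distinct elements and determines $h$. The reverse pair arises from $-h$ and $a+h$, and so receives $\tilde\eta$.

Since $v_{-h}$ has 1-type $\pi'$, the displayed pair has the same edge type as $h$. Thus the audible pairs starting at $(v,a)$ correspond bijectively to the half-edges of $v$, with the same types. So $\deg_{(v,a)}$ agrees with the behavior of $v$, and Proposition 6 gives all the equivalences $U_i\leftrightarrow P_i$. Finally, $\forall x\,\gamma(x)$ holds because every 1-type in $T$ satisfies $\gamma$. ∎

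It remains to find $T$, which we do by type elimination.

*Proof of Theorem 4.* Run the following algorithm.

1. Let $T$ be the set of all 1-types satisfying $\gamma$.
2. While there is $\pi\in T$ such that $Q_T$ has no solution with $n_\pi\ge1$, remove one such $\pi$ from $T$.
3. Accept if and only if $T\neq\emptyset$ and each $\theta_j$ is true in some member of $T$.

The algorithm solves exponentially many linear programs of exponential size, so it runs in exponential time.

**Suppose that $\varphi$ has a finite model.** Initially $T$ contains all the 1-types realized in this model. As long as this is so, Lemma 8 gives a solution of $Q_T$ with $n_\pi\ge1$ for each realized $\pi$. Hence no realized 1-type is ever removed, and the algorithm accepts.

**Suppose that the algorithm accepts.** For each $\pi$ in the final set $T$, take a solution of $Q_T$ with $n_\pi\ge1$. The sum of these solutions satisfies the hypothesis of Lemma 9. The resulting structure satisfies the universal conjuncts of $\varphi$. It also satisfies each $\exists x\,\theta_j(x)$, because it realizes every member of $T$. ∎

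## 5 Related work

The closest work is [6], which to our knowledge contains the only earlier proof of Theorem 4. From it we keep behaviors, characteristic systems, the matching equations, and the step of adding a homogeneous solution to a single behavior. The passage from rational to integer solutions by scaling was already used by Pratt-Hartmann [17]. The two proofs differ as follows.

| Task | Proof in [6] | This paper |
|---|---|---|
| Describe sums of behaviors | A cited bound on minimal solutions, an acyclic automaton, Parikh images, and flow decomposition | Lemma 2 |
| Ensure that a remainder has a vertex to join | A large coefficient obtained from a cited bound for integer programs | Type elimination |
| Avoid parallel edges | Repeated duplication and swapping | One product with $\mathbb Z_{2k+1}$ |

Our contribution is the use of averages in place of the Kleene star, and the short argument that results. The individual tools have precedents.

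Lemma 2 is a coarse form of known bounds on the vertices of integer hulls [1, 7]. Its pigeonhole argument on 0/1 vectors is due to Eisenbrand and Shmonin [8]. Its bound on the entries combines proportional rounding, similar to that of Enea et al. [10], with a pigeonhole argument on partial sums, as in Eisenbrand and Weismantel [9]. Lu and Tan [14] apply [8] to $\mathsf{GP}^2$ over arbitrary structures, where it is enough to find one sparse solution. For finite models the total number of edges of each type must also be preserved, and averaging achieves this.

Type elimination goes back to Pratt [16]. Related procedures based on linear inequalities appear in work on description logics [2, 15]. The product in Lemma 9 is a voltage graph construction in the sense of Gross [12].

More recently, Benedikt, Lu, Perry, and Tan [5] proved that $\mathsf{GP}^2$ remains decidable when global cardinality constraints are added. Our argument does not recover that result, since such constraints need not survive scaling.

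## 6 Conclusion

Up to scaling, a finite model of a $\mathsf{GP}^2$ sentence can be described by exponentially many small behaviors and one remainder for each 1-type. This reduces finite satisfiability directly to linear programming. The method does not give the exact representation of the Kleene star obtained in [6], but the complexity bound does not need it.

## References

1. I. Aliev, J. De Loera, F. Eisenbrand, T. Oertel, and R. Weismantel. The support of integer optimal solutions. *SIAM J. Optim.*, 28(3), 2018.
2. F. Baader, B. Bednarczyk, and S. Rudolph. Satisfiability and query answering in description logics with global and local cardinality constraints. In *ECAI*, 2020.
3. B. Bednarczyk and O. Fiuk. Presburger Büchi tree automata with applications to logics with expressive counting. In *WoLLIC*, 2022.
4. B. Bednarczyk, M. Orłowska, A. Pacanowska, and T. Tan. On classical decidable logics extended with percentage quantifiers and arithmetics. In *FSTTCS*, 2021.
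5. M. Benedikt, C.-H. Lu, A. Perry, and T. Tan. Deciding two-variable logic with global and local Presburger quantification. arXiv:2610.39108, 2026.
6. M. Benedikt, C.-H. Lu, and T. Tan. Analysis of logics with arithmetic. In *CSL*, 2026. arXiv:2508.03574.
7. S. Berndt, K. Jansen, and K.-M. Klein. New bounds for the vertices of the integer hull. In *SOSA*, 2021.
8. F. Eisenbrand and G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.*, 34(5), 2006.
9. F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms*, 16(1), 2020.
10. C. Enea, P. Habermehl, O. Inverso, and G. Parlato. On the path-width of integer linear programming. arXiv:1408.5958, 2014.
11. E. Grädel. On the restraining power of guards. *J. Symb. Log.*, 64(4), 1999.
12. J. L. Gross. Voltage graphs. *Discrete Math.*, 9, 1974.
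13. L. G. Khachiyan. A polynomial algorithm in linear programming. *Soviet Math. Dokl.*, 20, 1979.
14. C.-H. Lu and T. Tan. On two-variable guarded fragment logic with expressive local Presburger constraints. *Log. Methods Comput. Sci.*, 20(3), 2024.
15. C. Lutz, U. Sattler, and L. Tendera. The complexity of finite model reasoning in description logics. *Inf. Comput.*, 199, 2005.
16. V. R. Pratt. Models of program logics. In *FOCS*, 1979.
17. I. Pratt-Hartmann. Complexity of the guarded two-variable fragment with counting quantifiers. *J. Log. Comput.*, 17(1), 2007.

## A Reduction to normal form

We use the standard renaming technique (compare [14, 17]). Given a sentence $\psi$, repeatedly take an innermost quantified subformula and treat it as follows. In recorded sentences, exchange $x$ and $y$ where needed.

- A Presburger quantifier is a Boolean combination of at most two Presburger quantifiers that use $\ge$. Replace each such $P$ by a fresh unary predicate $U$ applied to the free variable of $P$, and record $\forall x\,(U(x)\leftrightarrow P(x))$.
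- A subformula $\exists x\,\theta(x)$ is a sentence, so we branch on its truth value. In one branch, replace it by *true* and record $\exists x\,\theta(x)$. In the other, replace it by *false* and record $\forall x\,\neg\theta(x)$.

Each branch reduces $\psi$ to a truth value. If that value is *true*, output the conjunction of the recorded sentences, merging those of the form $\forall x\,\neg\theta(x)$ into one. This gives at most $2^{|\psi|}$ sentences in normal form, each of polynomial length.

A model of $\psi$ expands to a model of the output of the branch that follows its actual truth values. Conversely, in a model of an output, every replacement along that branch preserves meaning, so $\psi$ holds. Hence $\psi$ has a finite model if and only if some output does. Testing all the outputs takes exponential time.

## B Extension to modulus constraints

Suppose that a quantifier may also have the form $\sum_t\lambda_t\cdot\#_y[\beta_t]\equiv\delta\pmod p$, with $p\ge1$ in binary. In Appendix A we rename such a quantifier without rewriting it.

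If $P_i$ has this form, let $\Lambda$ be the left side of the $i$-th equation in Definition 5. Replace that equation by

$$\begin{array}{ll}\Lambda=\delta+p(a-b)&\text{if $U_i(x)$ is true in }\pi,\\[2pt] \Lambda=\delta+p(a-b)+1+s\ \text{ and }\ s+s'=p-2&\text{otherwise,}\end{array}$$

where $a,b,s,s'$ are fresh slack unknowns over $\mathbb N$. The first line is solvable exactly when $\Lambda\equiv\delta\pmod p$, and the second exactly when $\Lambda\not\equiv\delta\pmod p$.

The appendix of [6] also allows conjuncts $\forall x\,(U(x)\to P(x))$ in which the linear constraint $P$ contains existentially quantified natural numbers. We treat these numbers as further slack unknowns, and include the equation for $P$ only when $U(x)$ is true in $\pi$.

In both cases Proposition 6 and the size bounds after it still hold. The rest of Section 4 uses nothing else about the characteristic systems, so Theorem 4 holds for these extensions too.
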